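\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[An integral inequality for Lagrangian submanifolds in $\mathbb S^6(1)$]
{A short proof of a rigidity theorem for Lagrangian submanifolds in the
homogeneous nearly K\"ahler $\mathbb S^6(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral inequality of Hu, Yin and Yin for compact
Lagrangian submanifolds of the homogeneous nearly K\"ahler $\mathbb S^6(1)$,
including its equality case. We use a metric connection with torsion for which
the cubic form is a Codazzi tensor. One Bochner computation gives the inequality,
in a stronger form, and a linear ODE with constant coefficients identifies the
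Berger sphere of Dillen, Verstraelen and Vrancken in the equality case.
No classification theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

The vector product $\times$ of the imaginary Cayley numbers $\mathbb R^7$ gives the
unit sphere $\mathbb S^6(1)$ the almost complex structure $J_xU=x\times U$. This
structure is nearly K\"ahler for the round metric $g$ and is invariant under $G_2$.
A submanifold $M^3$ is Lagrangian when $J$ carries its tangent bundle onto its
normal bundle. Ejiri \cite{E} showed that such a submanifold is minimal, so the
method of Simons \cite{S} applies to it. Throughout, submanifolds are smooth,
immersed, connected and without boundary, and congruence is taken under $G_2$.

Pinching theorems for compact Lagrangian submanifolds are known for the sectional
curvature \cite{DOVV,DVV} and for the Ricci curvature \cite{L,HSY}. For the length
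of the second fundamental form $h$, an early result is the following.

\begin{theorem}[\cite{Hou}]\label{thm:1.1}
A compact Lagrangian submanifold of $\mathbb S^6(1)$ with $\|h\|^2<\frac52$ is
totally geodesic.
\end{theorem}

Hu, Yin and Yin asked which submanifold comes next after the totally geodesic one.
Their answer, which is the subject of this paper, involves the continuous function
$$
\Theta(p)=\max\{g(h(u,u),Ju):u\in T_pM^3,\ \|u\|=1\}.
$$

\medskip
\noindent{\bf Main Theorem} (\cite{HYY}). {\it Every compact Lagrangian submanifold
$M^3$ of the nearly K\"ahler $\mathbb S^6(1)$ satisfies
\begin{equation}\label{eqn:1.1}
\int_{M^3}\|h\|^2\big(\|h\|^2-\tfrac54-\tfrac32\Theta^2\big)\,dM\ge0.
\end{equation}
Equality holds exactly when $M^3$ is totally geodesic or is congruent to the
Berger sphere $\Psi(S^3)$ of \eqref{eqn:3.1}. On the latter,
$\|h\|^2\equiv\frac{25}8$ and $\Theta\equiv\frac{\sqrt5}2$, so that
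$\|h\|^2=\frac54+\frac32\Theta^2$.}
\medskip

Luo, Sun and Yin \cite[Appendix A]{LSY} improved the constants $\frac54,\frac32$ to
$\frac{75}{56},\frac{10}7$. More recently, Hu, Sun and Yin used a second integral
identity to obtain a pinching theorem that does not involve $\Theta$.

\begin{theorem}[\cite{HSY}]\label{thm:1.2}
A compact Lagrangian submanifold of $\mathbb S^6(1)$ with $\|h\|^2\le\frac{25}8$ is
totally geodesic or congruent to $\Psi(S^3)$.
\end{theorem}

To our knowledge, the shortest available proof of the Main Theorem is obtained by
combining \cite{HYY,LSY,HSY}. It starts from Simons' formula in higher codimension,
introduces an auxiliary tensor $\mathbb T$, computes that
$\|\nabla h\|^2=\|\mathbb T\|^2+\frac34\|h\|^2$, and estimates the quartic terms.
For the equality case it shows that $\mathbb T=0$ means that $M^3$ is $J$-parallel,
and then appeals to the classification of such submanifolds by Djori\'c and
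Vrancken \cite{DV} and to the classification in \cite{DVV}.

Our proof replaces the Levi-Civita connection of $M^3$ by
$$
D_XY=\nabla_XY-\tfrac14J(X\times Y).
$$
For $D$, the Gauss and Codazzi equations take the form they have for a minimal
Lagrangian submanifold of a complex space form, with curvature constant
$\frac{15}{16}$. The Bochner formula of $D$ therefore gives the sharp constant
directly, and neither $\mathbb T$ nor the norm identity is needed. In the equality
case the cubic form is $D$-parallel. A moving frame along any geodesic then solves
a linear ODE with constant coefficients, and uniqueness for this ODE takes the
place of both classification theorems. Apart from textbook facts, we quote only
the description of the example $\Psi$ (Lemma \ref{lem:3.1}).

\begin{remark}\label{rem:1.1}
Several ingredients have earlier sources. The derivative $DA$ below is the tensor
$\mathbb T$ of \cite{HYY} in another form, as one sees from
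\cite[Lemma 2.1]{HSY}, where its total symmetry is proved. Thus \eqref{eqn:4.2}
is the formula of \cite[Lemma 2.3]{HSY}, with a different derivation. Using the
vanishing of the Weyl tensor to remove the commutators is an idea of \cite{LSY}.
The frame in Lemma \ref{lem:4.3} is Ejiri's, and $\|S\|^2$ is computed in it in
\cite{HYY,LSY}. We draw from that computation a sharper estimate, which leads to
Theorem \ref{thm:4.1}. Absorbing a first order term into the connection is
Friedrich's device for the Dirac operator \cite{F}. Lemma \ref{lem:4.4} adapts
Str\"ubing's argument for parallel submanifolds \cite{St}; see also \cite{OS}.
\end{remark}

\section{Structure equations of Lagrangian submanifolds in $\mathbb S^6(1)$}\label{sect:2}

The form $\varphi(u,v,w)=\langle u\times v,w\rangle$ on $\mathbb R^7$ is alternating, and
\begin{equation}\label{eqn:2.1}
\langle u\times v,u\times w\rangle=\|u\|^2\langle v,w\rangle-\langle u,v\rangle\langle u,w\rangle.
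\end{equation}
The group $G_2$ of isometries preserving $\times$ acts transitively on the
orthonormal triples $(u,v,w)$ with $w\perp u\times v$; see \cite[\S4.1]{B}.

Let $x:M^3\to\mathbb S^6(1)$ be a Lagrangian immersion, with Levi-Civita connection
$\nabla$. The letters $X,Y,Z$ denote tangent vector fields, and $d_X$ is
differentiation in $\mathbb R^7$. Define the cubic form $C$ and the endomorphisms
$A_X$ of $TM^3$ by
$$
h(X,Y)=JA_XY,\qquad C(X,Y,Z)=g(h(X,Y),JZ)=g(A_XY,Z).
$$
We recall Ejiri's basic lemma, with its proof.

\begin{lemma}[\cite{E}]\label{lem:2.1}
The form $C$ is totally symmetric and trace-free. Moreover, $M^3$ has an
orientation for which $X\times Y=JL_XY$, where $L_XY$ is the usual vector product
of $X$ and $Y$ in the oriented three-dimensional tangent space.
\end{lemma}

\begin{proof}
Differentiating $\varphi(x,Y,Z)=0$ gives $\varphi(X,Y,Z)=C(X,Y,Z)-C(X,Z,Y)$. The
cyclic sum of the right side is zero, so $\varphi$ vanishes on $TM^3$ and $C$ is
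symmetric. Hence $X\times Y$ is orthogonal to $x$ and to $TM^3$, and equals
$JL_XY$ for a tangent vector $L_XY$. By \eqref{eqn:2.1}, $L_XY\perp X$, and
$\|L_XY\|=1$ for orthonormal $X,Y$. So $g(L_XY,Z)$ is a Riemannian volume form,
and we orient $M^3$ by it. In a positive orthonormal frame,
$0=X\varphi(e_1,e_2,e_3)=\sum_i\langle d_Xe_i,Je_i\rangle=\sum_iC(X,e_i,e_i)$.
\end{proof}

The Gauss formula, and the product rule applied to $JY=x\times Y$, now give
\begin{equation}\label{eqn:2.2}
d_XY=\nabla_XY+JA_XY-g(X,Y)x,\qquad d_X(JY)=J(\nabla_XY+L_XY)-A_XY.
\end{equation}
With $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, the equations of Gauss and Codazzi are therefore
\begin{gather}
R(X,Y)=X\wedge Y+[A_X,A_Y],\label{eqn:2.3}\\
(\nabla_XA)_Y+L_XA_Y=(\nabla_YA)_X+L_YA_X.\label{eqn:2.4}
\end{gather}
For an orthonormal basis $\{e_i\}$ we write $A_i=A_{e_i}$ and
$C_{ijk}=C(e_i,e_j,e_k)$. We also put
$$
S=\sum_iA_i^2,\qquad S_{ij}=\sum_{k,l}C_{ikl}C_{jkl},\qquad s=\tr S=\|A\|^2=\|h\|^2.
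$$

\section{The Berger sphere of Dillen, Verstraelen and Vrancken}\label{sect:3}

For $y$ in the unit sphere $S^3\subset\mathbb R^4$, let
$P=y_1y_3+y_2y_4$, $Q=y_1y_4-y_2y_3$ and $N=y_1^2+y_2^2-y_3^2-y_4^2$.
In the Cayley basis used in \cite{DVV}, the example is
\begin{equation}\label{eqn:3.1}
\begin{aligned}
\Psi(y)=\tfrac19\big(&5N+4y_1,\ -6y_2,\ 2\sqrt5\,(N-y_1),\ -\sqrt6\,(5P+y_3),\\
&\sqrt{30}\,(Q-y_4),\ \sqrt{30}\,(P-y_3),\ \sqrt6\,(5Q+y_4)\big).
\end{aligned}
\end{equation}
We call a cubic form {\it axial of size $\theta\ge0$} if, in some orthonormal basis,
\begin{equation}\label{eqn:3.2}
C_{111}=\theta,\qquad C_{122}=C_{133}=-\tfrac12\theta,
\end{equation}
and the components not obtained from these by permuting indices are zero.
Replacing $e_3$ by $-e_3$ if necessary, we may take the basis to be positive.
For a unit vector $u$ and $t=g(u,e_1)$ we then have
$C(u,u,u)=\frac\theta2(5t^3-3t)$. Hence $\Theta=\theta$ and $s=\frac52\theta^2$.

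The following is the outcome of a direct computation with the map \eqref{eqn:3.1}.

\begin{lemma}[\cite{DVV}]\label{lem:3.1}
The map $\Psi:S^3\to\mathbb S^6(1)$ is a Lagrangian embedding whose cubic form is
axial of size $\frac{\sqrt5}2$ at every point.
\end{lemma}

In particular $\Theta\equiv\frac{\sqrt5}2$ and $s\equiv\frac{25}8=\frac54+\frac32\Theta^2$
on $\Psi(S^3)$, so equality holds in \eqref{eqn:1.1} for this example.

\section{Four lemmas and the proof of the Main Theorem}\label{sect:4}

On a Lagrangian submanifold $M^3$ we consider the connection
$$
D_X=\nabla_X+\tfrac14L_X.
$$
It is metric, it satisfies $D_XX=\nabla_XX$, and its torsion is $\frac12L_XY$.
In particular, $D$ and $\nabla$ have the same geodesics and the same Laplacian on
functions.

\begin{lemma}\label{lem:4.1}
The connection $D$ satisfies
\begin{equation}\label{eqn:4.1}
\begin{gathered}
R^D(X,Y)=\tfrac{15}{16}X\wedge Y+[A_X,A_Y],\\
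(D_XA)_Y=(D_YA)_X,\qquad \sum_i(D_{e_i}A)_{e_i}=0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla L=0$ and $[L_X,L_Y]=-X\wedge Y$, we have
$R^D(X,Y)=R(X,Y)-\frac1{16}X\wedge Y$. So the first formula follows from
\eqref{eqn:2.3}.

A trace-free symmetric endomorphism $B$ satisfies $L_XBY-L_YBX=-BL_XY$, as one
sees on an eigenbasis. Taking $B=A_Z$, and then transposing, we get
$$
L_XA_Y-L_YA_X=-A_{L_XY}=A_XL_Y-A_YL_X.
$$
Thus \eqref{eqn:2.4} says that $(\nabla_XA)_Y-(\nabla_YA)_X=A_{L_XY}$. As
$$
(D_XA)_Y=(\nabla_XA)_Y+\tfrac14\big(L_XA_Y-A_YL_X-A_{L_XY}\big),
$$
it follows that
$$
(D_XA)_Y-(D_YA)_X=\big(1-\tfrac14(1+1+2)\big)A_{L_XY}=0.
$$
So $DC$ is totally symmetric. It is trace-free in its last three arguments because
$D$ is metric. Hence all its traces vanish.
\end{proof}

\begin{lemma}\label{lem:4.2}
The function $s=\|h\|^2$ satisfies
\begin{equation}\label{eqn:4.2}
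\tfrac12\Delta s=\|DA\|^2+\tfrac{15}4s+s^2-5\|S\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $K_{ij}=[A_i,A_j]$ and $R^D_{ij}=R^D(e_i,e_j)$. By Lemma \ref{lem:4.1} and the
Ricci identity $D^2_{X,Y}-D^2_{Y,X}=R^D(X,Y)-\frac12D_{L_XY}$,
\begin{equation}\label{eqn:4.3}
\sum_i(D^2_{e_i,e_i}A)_{e_j}=\sum_i(D^2_{e_i,e_j}A)_{e_i}
=\sum_i\big([R^D_{ij},A_i]-A_{R^D_{ij}e_i}\big).
\end{equation}
Two terms have dropped out. The term $\sum_i(D^2_{e_j,e_i}A)_{e_i}$ is a derivative
of the vanishing divergence. The torsion term
$\sum_{i,k}g(L_{e_i}e_j,e_k)(D_{e_k}A)_{e_i}$ pairs a skew expression in $i,k$ with
a symmetric one.

From $A_je_i=A_ie_j$ and $\sum_iA_ie_i=0$ we get $\sum_iK_{ij}e_i=Se_j$. Consequently
$$
\sum_iR^D_{ij}e_i=Se_j-\tfrac{15}8e_j,\qquad
\sum_{i,j}\tr\big((e_i\wedge e_j)K_{ij}\big)=2\sum_{i,j}g(K_{ij}e_i,e_j)=2s.
$$
Taking the inner product of \eqref{eqn:4.3} with $A_j$ and summing over $j$, we obtain
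$$
\tfrac12\Delta s-\|DA\|^2=\sum_{i,j}\tr(R^D_{ij}K_{ij})+\tfrac{15}8s-\|S\|^2
=\tfrac{15}4s-\sum_{i,j}\|K_{ij}\|^2-\|S\|^2.
$$
Finally, $K$ is an algebraic curvature tensor by \eqref{eqn:2.3}, and its Ricci
tensor is $-S$. In dimension three the Weyl part vanishes, so
$\sum_{i,j}\|K_{ij}\|^2=4\|S\|^2-s^2$.
\end{proof}

\begin{lemma}\label{lem:4.3}
At every point,
\begin{equation}\label{eqn:4.4}
s\ge\tfrac52\Theta^2\qquad\text{and}\qquad 3s^2-5\|S\|^2\ge5\Theta^4.
\end{equation}
In each inequality, equality holds if and only if $C$ is axial.
\end{lemma}

\begin{proof}
Let $e_1$ maximize $C(u,u,u)$ over the unit vectors. Then $A_1e_1=\Theta e_1$, and we
complete $e_1$ to an orthonormal eigenbasis of $A_1$. Since $C$ is trace-free, there
are numbers $\delta,\mu,\nu$ with
$$
A_1=\operatorname{diag}\big(\Theta,-\tfrac12\Theta-\delta,-\tfrac12\Theta+\delta\big),\quad
C_{222}=-C_{233}=\mu,\quad C_{223}=-C_{333}=\nu.
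$$
Put $a=\Theta^2$, $b=2\delta^2$ and $c=2(\mu^2+\nu^2)$. Then
$$
S=\begin{pmatrix}
\frac32a+b&-2\delta\mu&-2\delta\nu\\
-2\delta\mu&\frac12a+b+c+2\Theta\delta&0\\
-2\delta\nu&0&\frac12a+b+c-2\Theta\delta
\end{pmatrix}.
$$
Hence $s=\frac52a+3b+2c$ and
$\|S\|^2=(\frac32a+b)^2+2(\frac12a+b+c)^2+4ab+2bc$, so that
$$
3s^2-5\|S\|^2=5a^2+20ac+12b^2+6bc+2c^2.
$$
As $a,b,c\ge0$, both inequalities follow. In each of them equality means $b=c=0$,
which gives \eqref{eqn:3.2}. Conversely, an axial form has $s=\frac52a$, and so $b=c=0$.
\end{proof}

\begin{lemma}\label{lem:4.4}
Let $x:M^3\to\mathbb S^6(1)$ and $\tilde x:\tilde M^3\to\mathbb S^6(1)$ be compact
Lagrangian submanifolds with $D$-parallel cubic forms. Suppose that these forms have
the same components in positive orthonormal bases $\{e_i\}$ of $T_pM^3$ and
$\{\tilde e_i\}$ of $T_{\tilde p}\tilde M^3$, for some points $p$ and $\tilde p$.
Then $x(M^3)$ and $\tilde x(\tilde M^3)$ are congruent.
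\end{lemma}

\begin{proof}
Since $e_2\perp x(p)\times e_1$, and likewise for $\tilde x$, we may apply an element
of $G_2$ and assume that $(x(p),e_1,e_2)=(\tilde x(\tilde p),\tilde e_1,\tilde e_2)$.
Then also $e_3=\tilde e_3$, because $Je_3=e_1\times e_2$.

Fix $v\in\mathbb R^3$ and let $V$ be the velocity of the geodesic
$t\mapsto\exp_p(t\sum_iv_ie_i)$. Extend the $e_i$ along it by $D$-parallel transport,
so that $\nabla_Ve_i=-\frac14L_Ve_i$. By \eqref{eqn:2.2},
$$
x'=V,\qquad e_i'=-\tfrac14L_Ve_i+JA_Ve_i-g(V,e_i)x,\qquad
(Je_i)'=\tfrac34JL_Ve_i-A_Ve_i.
$$
Now $V$, $L$ and $A$ are $D$-parallel, so their components in the frame $\{e_i\}$
are constant. Thus the seven vectors $x,e_i,Je_i$ solve a linear system whose
coefficients are constants depending only on $v$ and $C_{ijk}(p)$. The corresponding
vectors of $\tilde x$ solve the same system with the same initial values. Therefore
$$
x\big(\exp_p\textstyle\sum_iv_ie_i\big)=\tilde x\big(\exp_{\tilde p}\sum_iv_i\tilde e_i\big)
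\qquad\text{for all }v\in\mathbb R^3.
$$
Both exponential maps are onto, by the Hopf--Rinow theorem.
\end{proof}

\medskip
\noindent{\bf Completion of the proof of the Main Theorem.}
Integrating \eqref{eqn:4.2} and using the second inequality of \eqref{eqn:4.4}, we get
\begin{equation}\label{eqn:4.5}
\int_{M^3}\big(2s^2-5\Theta^4-\tfrac{15}4s\big)\,dM\ge\int_{M^3}\|DA\|^2\,dM.
\end{equation}
On the other hand,
\begin{equation}\label{eqn:4.6}
3s\big(s-\tfrac54-\tfrac32\Theta^2\big)
=\big(2s^2-5\Theta^4-\tfrac{15}4s\big)+(s-2\Theta^2)\big(s-\tfrac52\Theta^2\big),
\end{equation}
and $s-2\Theta^2\ge s-\frac52\Theta^2\ge0$. This proves \eqref{eqn:1.1}.

Equality holds if $h=0$, and it holds for $\Psi(S^3)$ by Section \ref{sect:3}.
Conversely, suppose that equality holds for $M^3$. By \eqref{eqn:4.5} and
\eqref{eqn:4.6}, $DA=0$ and $s=\frac52\Theta^2$ everywhere. Hence $s$ and $\Theta$ are
constant, and $C$ is axial by Lemma \ref{lem:4.3}. The integrand of \eqref{eqn:1.1}
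is the constant $s(\Theta^2-\frac54)$, which must be zero. So either $M^3$ is totally
geodesic, or $C$ is axial of size $\frac{\sqrt5}2$.

The argument just given applies to $\Psi$ as well, so its cubic form is also
$D$-parallel. In the second case, Lemmas \ref{lem:3.1} and \ref{lem:4.4} therefore
give $x(M^3)=\Psi(S^3)$ after a congruence. Since $\Psi$ is an embedding,
$\Psi^{-1}\circ x:M^3\to S^3$ is a local isometry of the induced metrics. It is a
covering because $M^3$ is compact, and it is an isometry because $S^3$ is simply
connected. \qed

\medskip
We close by recording the stronger inequality obtained along the way.

\begin{theorem}\label{thm:4.1}
Every compact Lagrangian submanifold $M^3$ of the nearly K\"ahler $\mathbb S^6(1)$
satisfies
\begin{equation}\label{eqn:4.7}
\int_{M^3}\big(2\|h\|^4-5\Theta^4-\tfrac{15}4\|h\|^2\big)\,dM\ge0,
\end{equation}
with equality exactly when $M^3$ is totally geodesic or congruent to $\Psi(S^3)$.
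\end{theorem}

\begin{proof}
The inequality is contained in \eqref{eqn:4.5}. If equality holds, then it holds
everywhere in the second inequality of \eqref{eqn:4.4}. So $s=\frac52\Theta^2$, and by
\eqref{eqn:4.6} equality holds in \eqref{eqn:1.1}. For the two examples the integrand
vanishes.
\end{proof}

Adding $\frac45(s-\frac52\Theta^2)^2$ to the integrand of \eqref{eqn:4.7} gives
$\frac{14}5s(s-\frac{75}{56}-\frac{10}7\Theta^2)$. So Theorem \ref{thm:4.1} also
contains the improvement in \cite[Appendix A]{LSY}.

\end{document}
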